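\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\Ham}{\widetilde{\mathrm{Ham}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title{The nonlinear Maslov index and Floer spectral invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ben Simon computed the asymptotic nonlinear Maslov index of a Hamiltonian isotopy of $M=\C P^{n-1}$ with displaceable support. We remove the condition on the support: the index always equals $-\frac{n}{2\pi\vol(M)}$ times the Entov--Polterovich quasimorphism with coefficients in $\F_2$. In fact we give an exact formula for the index itself, before homogenization, in terms of Floer spectral invariants. The same holds for the index of the lens space $S^{2n-1}/\Z_p$, with coefficients in $\F_p$. The proof identifies the integral Floer complex of $M$, in any bounded action window, with the Morse complex of an explicit function on a finite dimensional projective space.
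\end{abstract}

\section{Introduction and results}

\subsection{The nonlinear Maslov index and its pullback}

Let $n\geq2$, let $M=\C P^{n-1}$, and let $\pr:\C^n\setminus0\to M$ be the projection. On $S^{2n-1}$ take the contact form $\alpha=\sum(x_jdy_j-y_jdx_j)$, and normalize the Fubini--Study form by $\pr^*\omega=d\alpha$. Thus the contact Hamiltonian $1$ generates the rotation $e^{it}$, and a line has area $2\pi$. Put $S^1=\R/\Z$ and $\vol(M)=\int_M\omega^{n-1}$.

For a prime $p$ let $\mathsf L_p$ be the quotient of $S^{2n-1}$ by the $p$-th roots of unity. The \textit{nonlinear Maslov index} is a quasimorphism $\mu_p$ on the universal cover $\widetilde{\mathrm{Cont}}_0(\mathsf L_p)$ of the group of contactomorphisms isotopic to the identity. It was introduced by Givental \cite{G1} for $p=2$, and by Granja, Karshon, Pabiniak and Sandon \cite{GKPS} for all $p$. We use the definition of \cite{GKPS}, which is based on the generating functions of Th\'eret \cite{T} and is recalled in Section~\ref{sec:gf}. As in \cite{BS}, we scale it so that the loop $\{e^{2\pi it}\}_{t\in[0,1]}$ has index $n$. The \textit{asymptotic} index is $\m_p(g)=\lim_k\mu_p(g^k)/k$.

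A smooth Hamiltonian $H:S^1\times M\to\R$ generates an element $f^H$ of the universal cover $\Ham$ of the group of Hamiltonian diffeomorphisms of $M$. The contact Hamiltonian $H\circ\pr$ generates an element $\tilde f^H\in\widetilde{\mathrm{Cont}}_0(\mathsf L_p)$. Taking $H_t$ of mean zero we get a homomorphism $\iota:f^H\mapsto\tilde f^H$, and so a quasimorphism $\iota^*\m_p$ on $\Ham$.

\subsection{The Calabi property and spectral invariants}

For an open set $U\subsetneq M$ let $\Ham_U$ consist of the elements $f^H$ with all $H_t$ supported in $U$, and put $\mathrm{Cal}(f^H)=\int_0^1\!\int_MH_t\,\omega^{n-1}dt$. The main theorem of Ben Simon \cite{BS} says that
\begin{equation}\label{eq:BS}
\iota^*\m_p=-\frac{n}{2\pi\vol(M)}\,\mathrm{Cal}\qquad\text{on }\Ham_U
\end{equation}
when $p=2$ and $U$ is displaceable.

Floer theory gives other quasimorphisms with this property. Over a field $\F$, the Floer homology of $M$ is one-dimensional in each even degree $2j$. Let $c_j(H;\F)$, $j\in\Z$, be the spectral invariant of a generator (Section~\ref{sec:floer}). The grading is such that $c_{n-1}$ belongs to the fundamental class. Entov and Polterovich \cite{EP1} proved that
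$$r_\F(f)=-\vol(M)\lim_{k\to\infty}\frac{c_{n-1}(f^k;\F)}{k},$$
computed with Hamiltonians of mean zero, is a homogeneous quasimorphism on $\Ham$ which equals $\mathrm{Cal}$ on $\Ham_U$ for displaceable $U$. They work over $\C$; see \cite{EP2,KS} for other fields.

\subsection{The value of $\iota^*\m_p$ on the whole group}

Our main result computes the index of every Hamiltonian isotopy.

\begin{theorem}\label{main}
Let $n\geq2$ and let $p$ be a prime.

\textup{(a)} For every Hamiltonian $H$ on $M$,
$$\mu_p(\tilde f^H)=n-\min\{j\in\Z:\ c_j(H;\F_p)>0\}.$$

\textup{(b)} For every $f\in\Ham$,
$$\iota^*\m_p(f)=-\frac{n}{2\pi\vol(M)}\,r_{\F_p}(f).$$
\end{theorem}

Ben Simon's theorem is the case of (b) in which $p=2$ and $f$ has displaceable support. Applying (a) to the Hamiltonians $H-T$ shows that, conversely, the index determines all the spectral invariants:
$$c_j(H;\F_p)=\min\{T\in\R:\ \mu_p(\tilde f^{H-T})\leq n-1-j\}.$$

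Recall from \cite{EP2} that a closed set $Z\subset M$ is \textit{superheavy over} $\F$ if $\lim_kc_{n-1}(kh;\F)/k\leq\max_Zh$ for all $h\in C^\infty(M)$. On $\C P^{n-1}$ this holds, for example, for every monotone Lagrangian submanifold with nonzero quantum homology over $\F$ (see \cite{EP2,LZ}).

\begin{corollary}\label{cor}
\textup{(a)} Formula \eqref{eq:BS} holds for an open set $U\subsetneq M$ if and only if $M\setminus U$ is superheavy over $\F_p$.

\textup{(b)} For $n\geq3$ the quasimorphism $\iota^*\m_2$ is not a multiple of the original Entov--Polterovich quasimorphism $r_\C$.
\end{corollary}

Part (b) uses the theorem of Kawamoto and Shelukhin \cite{KS} that $r_{\F_2}\neq r_\C$ for $n\geq3$.

\subsection{A finite dimensional model of the Floer complex}

Put $\widehat H_t(z)=\frac12|z|^2H_t(\pr\, z)$ on $\C^n$, and let $A=i\partial_t$ act on loops $v:S^1\to\C^n$. Write $(\cdot,\cdot)$ for the Hermitian $L^2$ product, linear in the first variable, $\langle\cdot,\cdot\rangle$ for its real part, and $\|\cdot\|$ for the norm. Consider the Rayleigh quotient
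$$R(v)=\frac1{\|v\|^2}\Big(\langle Av,v\rangle+2\int_0^1\widehat H_t(v(t))\,dt\Big).$$
Let $e_k(t)=e^{-2\pi ikt}$, so that $Ae_k=2\pi ke_k$. Let $E_K=\bigoplus_{|k|\leq K}e_k\C^n$, and let $\PP_K$ be its complex projectivization, with the metric induced from the unit sphere. Then $R$ defines a function $R_K:\PP_K\to\R$. For a continuous function $\varphi$ on $\PP_K$ and $-nK\leq j<n(K+1)$ put
$$\lambda_j(\varphi;\F)=\inf\big\{c:\ H_{2(j+nK)}(\{\varphi<c\};\F)\to H_{2(j+nK)}(\PP_K;\F)\text{ is nonzero}\big\}.$$
Call $H$ \textit{regular} if it is nondegenerate and its Floer equation for the standard complex structure is cut out transversally. This is a generic condition.

\begin{theorem}\label{model}
\textup{(a)} Let $H$ be regular, and let $a<b$ lie outside its action spectrum. For large $K$ the critical points of $R_K$ with values in $[a,b]$ are nondegenerate, and there is a bijection $x\mapsto x_K$ onto them from the capped orbits with action in $[a,b]$. The Morse index of $x_K$ is $\deg x+2nK$, and $R_K(x_K)$ tends to the action of $x$. With suitable signs, $x\mapsto\pm x_K$ is an isomorphism over $\Z$ between the Floer complex of $H$ and the Morse complex of $R_K$ in the window $[a,b]$.

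\textup{(b)} For every Hamiltonian $H$, every field $\F$ and every $j\in\Z$,
$$c_j(H;\F)=\lim_{K\to\infty}\lambda_j(R_K;\F).$$
\end{theorem}

The idea is that the Floer equation of $\widehat H$ in $\C^n$ is invariant under multiplication by holomorphic functions. A limit of gradient lines of $R_K$ solves this equation, so its zeros can be divided out, leaving a Floer cylinder in $M$. Each zero costs at least $2n$ in the index. Zeros therefore do not affect the differential.

\subsection{Earlier work}

The question whether the quasimorphisms of Givental and of Entov--Polterovich agree arises from \cite{BS}; compare \cite[Remark 3.9 and Question 3.10]{E}. To our knowledge, the results obtained so far show only that they have properties in common. Borman and Zapolsky \cite{BZ} extended Ben Simon's theorem by proving that $\m_2$ vanishes on all contact isotopies with displaceable support, and developed a contact theory of superheavy sets. The vanishing property of $\m_p$ is proved in \cite{GKPS}. Allais \cite{Al} built a generating function analogue of filtered Floer homology on $M$, and Allais, Arlove and Sandon \cite{AAS} derived spectral selectors from $\mu_p$. Cant, Kilgore and Zhang \cite{CKZ} constructed an analogue of the index from equivariant Floer cohomology of $\C^n$.

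Several ingredients of our proof are borrowed. The homogeneous lift to $\C^n$ goes back to Fortune and Weinstein (see \cite{Fo}). The spaces $\PP_K$ are Givental's model of the covering of the loop space \cite{G2}; see also \cite{Vl}. Frauenfelder \cite{Fr} related such approximations to the vortex equations by a cobordism. Comparisons of Floer homology with classical variational methods are known on cotangent bundles, by work of Viterbo and of Milinkovi\'c and Oh \cite{MO}, and on tori \cite{He}. The discrete action in Step 6 is a form of Chaperon's broken trajectories, which appears in \cite{Al}.

\section{Preliminaries on the index and on Floer theory}

\subsection{Generating functions}\label{sec:gf}

A contact isotopy of $\mathsf L_p$ starting at the identity lifts to an isotopy $\Phi_\tau$, $\tau\in[0,1]$, of $\Z_p$-equivariant, positively homogeneous symplectomorphisms of $\C^n\setminus0$. A \textit{conical generating function} of $\Phi_\tau$ is a $\Z_p$-invariant function $F_\tau:\C^n\times\C^{nm}\to\R$, homogeneous of degree $2$ and with Lipschitz differential. It is required to be smooth near its nonzero fibre critical points, and to generate there the Lagrangian submanifold
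$$\Big\{\Big(\frac{z+\Phi_\tau z}2,\ i(z-\Phi_\tau z)\Big):z\neq0\Big\}\subset T^*\C^n .$$
A family $F_\tau$ is \textit{based} if a fibre preserving change of variables turns $F_0$ into a nondegenerate quadratic form in the fibre variables.

The set $\{F_\tau\leq0\}$ defines a closed subset of the lens space of $\C^{n(m+1)}$. Let $\ind F_\tau$ be the rank of the restriction map to this subset in \v Cech cohomology over $\F_p$. By \cite[Sections 2--4]{GKPS}, the number
\begin{equation}\label{eq:mu}
\mu_p=\tfrac12(\ind F_0-\ind F_1)
\end{equation}
does not depend on the based family, depends only on the homotopy class of the isotopy, and is a quasimorphism. As noted in \cite{GKPS}, these generating functions are not literally those of \cite{G1}. All our statements refer to the definition \eqref{eq:mu}.

We also use the standard properties of the numbers $\lambda_j(\varphi;\F)$. They are nondecreasing in $j$ and in $\varphi$, and $1$-Lipschitz for the uniform norm. They are critical values if $\varphi$ is $C^1$. If $\varphi$ is the Rayleigh quotient of a Hermitian operator, they are its eigenvalues in increasing order.

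\subsection{The Floer complex}\label{sec:floer}

Let $J$ be the standard complex structure of $M$, with metric $\omega(\cdot,J\cdot)$. The Hamiltonian vector field is $J\nabla H$. The action of a capped $1$-periodic orbit $x$ is $\mathcal A(x)=\int_0^1H_t(x(t))dt-\int_{\rm cap}\omega$. A \textit{Floer cylinder} from $x$ to $y$ is a finite energy solution of
$$\partial_su+J\partial_tu+\nabla H_t(u)=0$$
which tends to $x$ at $-\infty$ and to $y$ at $+\infty$, compatibly with the cappings. For nondegenerate $H$ the convergence is exponential, and the linearized operator $D_u$ has index $\deg x-\deg y$. Here $\deg$ is the Conley--Zehnder index, normalized to be the Morse index for a $C^2$-small Morse function. A recapping which raises the action by $2\pi$ raises the degree by $2n$. Regularity of $H$ means that all $D_u$ are onto. Regular Hamiltonians are dense \cite[Theorem 5.1]{FHS}.

For regular $H$, the complex $CF$ is freely generated by the capped orbits. Its differential counts the finitely many cylinders of index one, up to translation \cite{Fl}. The signs come from a \textit{coherent orientation} \cite{FH}. This is an orientation of the determinant lines of all Cauchy--Riemann operators along all cylinders from $x$ to $y$, with the asymptotic operators of $x$ and $y$, which is continuous and compatible with linear gluing. The sign of $u$ compares it with $\partial_su\in\ker D_u$. The signs of a Morse complex have the same description, with operators $\nabla_s+B(s)$ along paths \cite{Sch}. For a Morse complex to compute the relative homology of sublevel sets, it suffices that the function is $C^2$ and that transversality holds in index difference at most one; see \cite{AM}.

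The spectral invariant $c_j(H;\F)$ is the infimum of those $c$ for which $H_{2j}(CF^{<c};\F)\to H_{2j}(CF;\F)\cong\F$ is nonzero. It is monotone and $1$-Lipschitz in $H$, and so extends to all Hamiltonians. For $H$ of mean zero it depends only on $f^H$. Adding a function $\chi(t)$ to $H$ adds $\int\chi$ to it, and
\begin{equation}\label{eq:cj}
c_j\leq c_{j+1},\qquad c_{j+n}=c_j+2\pi .
\end{equation}
See \cite{Oh,EP1,KS} for these facts.

\subsection{Proof of Theorem \ref{main}(b) and Corollary \ref{cor}}

We deduce both from Theorem~\ref{main}(a). Let $j_0$ be the minimum which appears there. By \eqref{eq:cj} we have $0<c_{j_0}\leq2\pi$ and $|c_{n-1}-c_{j_0}-\frac{2\pi}n(n-1-j_0)|\leq2\pi$. Hence $\mu_p(\tilde f^H)-\frac n{2\pi}c_{n-1}(H;\F_p)$ is bounded independently of $H$. Homogenizing gives Theorem~\ref{main}(b).

Let $\zeta(H)$ be the homogenization of $c_{n-1}(H;\F_p)$, with no normalization of $H$. Then
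$$\vol(M)\,\zeta(H)=\int_0^1\!\!\int_MH_t\,\omega^{n-1}dt-r_{\F_p}(f^H).$$
So \eqref{eq:BS} holds exactly when $\zeta$ vanishes on Hamiltonians supported in $U$. The function $\zeta$ is monotone, commutes with adding constants, and is odd on $C^\infty(M)$. Put $Z=M\setminus U$.

If $Z$ is superheavy, then $\zeta(\pm h)\leq0$, and so $\zeta(h)=0$, for $h\in C_c^\infty(U)$. If $H$ is supported in $U$ and $\varepsilon>0$, then $|H|\leq h+\varepsilon$ for some such $h$. Thus $\zeta(H)=0$. Conversely, suppose that $\zeta$ vanishes on $C^\infty_c(U)$. Any $h'\in C^\infty(M)$ satisfies $h'\leq\max_Zh'+\varepsilon+h$ for some $h\in C_c^\infty(U)$, so $\zeta(h')\leq\max_Zh'$. This proves part (a) of the corollary.

If $\iota^*\m_2$ were a multiple of $r_\C$, then so would be $r_{\F_2}$. By the Calabi property the factor would be $1$, contrary to \cite{KS}. \qed

\section{Proof of Theorems \ref{model} and \ref{main}(a)}

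In Steps 1--4 we fix a regular $H$ and a window $[a,b]$ as in Theorem~\ref{model}(a).

\subsection{Step 1}

We lift orbits and Floer cylinders to $\C^n$. Put $G=\nabla\widehat H$ and $S=dG$, omitting $t$ from the notation. The map $G$ is smooth off the origin and globally Lipschitz, say $|S|\leq C_0$. It satisfies
\begin{equation}\label{eq:G}
G(cz)=cG(z),\qquad S(z)(cz)=cG(z)\quad(c\in\C),\qquad d\pr(G)=\nabla H .
\end{equation}
The flow $\Phi_t$ of $\dot z=iG(z)$ preserves $|z|$, and on the sphere it is the contact flow of $H\circ\pr$.

An \textit{eigenloop} is a nonzero solution of $Av+G(v)=\lambda v$ with $\lambda\in\R$, that is, a loop of the form $v(t)=e^{-i\lambda t}\Phi_t(z)$. It projects to a $1$-periodic orbit, and a disc bounding $v$ in $\C^n\setminus0$ gives a capping. If $|v|=1$, then $\lambda=R(v)=\int H\,dt-\int_v\alpha$ is the action. For a given orbit the possible values of $\lambda$ form a coset of $2\pi\Z$. Hence capped orbits correspond bijectively to complex lines of eigenloops, and we identify the two. In each line $x$ fix an eigenloop $\hat x$ with $|\hat x|=1$. The line of $e_d\hat x$ has action $\mathcal A(x)+2\pi d$ and degree $\deg x+2nd$.

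Let $V=H^{3/4}(S^1,\C^n)\subset C^0(S^1,\C^n)$, with projectivization $\PP(V)$. Note that $R$ is $C^1$ on $H^{1/2}\setminus0$. Let $\Pi_K$ be the orthogonal projection onto $E_K$, let $\Pi_\infty=1$, and put $G_K(v)=\Pi_KG(\Pi_Kv)$. We study the equation
\begin{equation}\label{eq:T}
\partial_sv+Av+G_K(v)=\eta(s)\,v,\qquad\eta:\R\to\C\ \text{ continuous}.
\end{equation}
Multiplying $v$ by a nowhere zero $C^1$ function of $s$ changes only $\eta$.

For finite $K$ the function $R_K$ is $C^2$. This follows by dominated convergence, since $S$ is bounded and a nonzero element of $E_K$ has finitely many zeros. On the unit sphere of $E_K$ the gradient of $R/2$ is $Av+G_K(v)-R(v)v$. So the solutions of \eqref{eq:T} in $E_K\setminus0$ project exactly to the negative gradient lines of $R_K/2$. We call these simply \textit{gradient lines}.

\begin{lemma}\label{lift}
Let $u$ be a Floer cylinder from $x$ to $y$. There is a smooth solution $(w,\eta)$ of \eqref{eq:T} with $K=\infty$ such that $w$ has no zeros, $\pr\, w=u$ and $\|w(s)\|=1$. Its difference from $(\hat x,\mathcal A(x))$ on $s\leq0$, and from $(\hat y,\mathcal A(y))$ on $s\geq0$, lies in $W^{k,2}$ for all $k$.

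If $v$ is another solution without zeros lying over $u$, and $[v(s)]$ tends to $x$ and $y$ in $\PP(V)$, then $[v]=[w]$.
\end{lemma}

\begin{proof}
Since $u$ is compatible with the cappings, it has a smooth lift $w_0$ to $\C^n\setminus0$ converging exponentially to $\hat x$ and $\hat y$. The map $\pr$ is holomorphic, so \eqref{eq:G} gives $\partial_sw_0+Aw_0+G(w_0)=hw_0$ for a complex function $h(s,t)$. It converges exponentially to $\mathcal A(x)$ and $\mathcal A(y)$. Let $h_0(s)$ be its mean over $t$. On functions of mean zero in $t$, the operator $\partial_s+A:W^{k+1,2}\to W^{k,2}$ is invertible. Solve $(\partial_s+A)f=h_0-h$. Then $e^fw_0$ solves \eqref{eq:T} with $\eta=h_0$, and we divide it by its norm at each $s$.

Given $v$, multiply it by a function of $s$ so that it has the same $\eta$ as $w$. Then $v=gw$ with $g$ holomorphic and nowhere zero. By the assumption on the limits, $g=e^f$ with $f$ holomorphic on the cylinder, and the oscillation of $f(s,\cdot)$ tends to zero at both ends. The Laurent expansion shows that $f$ is constant.
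\end{proof}

Given such $(w,\eta)$, define
\begin{equation}\label{eq:FK}
\mathcal F_K(v)=\partial_sv+Av+G_K(v)-\big(\eta+1-(v,w)\big)v .
\end{equation}
The last term serves to fix the scaling of $v$. We have $\mathcal F_\infty(w)=0$, with linearization
$$L\xi=\partial_s\xi+A\xi+S(w)\xi-\eta\xi+(\xi,w)w,\qquad L:W:=W^{1,2}(\R\times S^1,\C^n)\to L^2 .$$
For a complex function $f(s,t)$, formula \eqref{eq:G} gives
\begin{equation}\label{eq:Tw}
L(fw)=(T_wf)\,w,\qquad T_wf=\partial_sf+Af+\int_0^1f|w|^2dt .
\end{equation}
The operator $T_w$ is invertible. Indeed, it acts as $\partial_s+1$ on functions of $s$ alone. On the quotient by these it acts as $\partial_s+A$ does on functions of mean zero.

For $v$ without zeros, $d\pr_v\mathcal F_\infty(v)$ is the left side of the Floer equation for $\pr\, v$. So $L$ induces $D_u$ on the quotient by the subspace $\{fw\}$. It follows that $L$ is onto and that $d\pr:\ker L\to\ker D_u$ is an isomorphism. We need two cases.

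If $u$ is the constant cylinder at $x$, we take $w=\hat x$. Then $L=\partial_s+\Lambda_x$ is invertible, where
$$\Lambda_x=A+S(\hat x)-\mathcal A(x)+(\cdot,\hat x)\hat x .$$

If $u$ has index one, differentiating \eqref{eq:T} gives $L\partial_sw=(\eta'+(\partial_sw,w))w$. Hence $\ker L$ is spanned by an element $\xi_0=\partial_sw+f(s)w$. Since $\mathcal A(x)>\mathcal A(y)$, we may translate $u$ so that $R(w(0))$ lies strictly between these numbers and $\frac d{ds}R(w(s))<0$ at $s=0$. The functional $\beta(\xi)=dR(w(0))\,\xi(0)$ then satisfies $\beta(\xi_0)<0$, and $(L,\beta):W\to L^2\times\R$ is invertible.

\subsection{Step 2}

We describe the limits of gradient lines as $K\to\infty$. Write $C_b$ for spaces of bounded continuous maps, and put $X=C_b(\R,V)$ and $Y=C_b(\R,L^2(S^1,\C^n))$. For $f\in Y$ the equation $(\partial_s+A+1)v=f$ has a unique solution $v=\Gamma f$ in $Y$. On each Fourier mode, $\Gamma$ is convolution with $\pm e^{-|2\pi k+1||s|}$ restricted to a half-line. The norm of this kernel from $L^2$ to $H^\theta$ is at most $C|s|^{-\theta}e^{-|s|/2}$. Therefore
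\begin{equation}\label{eq:Gamma}
\Gamma:Y\to C_b(\R,H^\theta)\quad\text{is bounded for }0\leq\theta<1 .
\end{equation}

Let $\mathcal T_K$, $K\leq\infty$, be the set of distributional solutions $v\in X$ of \eqref{eq:T} with $\Pi_Kv=v$, $\|v(s)\|=1$, $\eta(s)=R(v(s))\in[a,b]$, and
\begin{equation}\label{eq:energy}
2\int_{s_0}^{s_1}\|\partial_sv\|^2ds\leq\eta(s_0)-\eta(s_1)\qquad(s_0<s_1).
\end{equation}
For finite $K$, every gradient line in the window has a representative in $\mathcal T_K$, namely its horizontal lift to the unit sphere.

\begin{lemma}\label{compact}
Any sequence $v_\nu\in\mathcal T_{K_\nu}$ with $K_\nu\to\infty$, the value $\infty$ being allowed, has a subsequence converging in $C_{\rm loc}(\R,V)$ to an element of $\mathcal T_\infty$.
\end{lemma}

\begin{proof}
We have $v=\Gamma((1+\eta)v-G_K(v))$ and $\|G_K(v)\|\leq C_0$. By \eqref{eq:Gamma} the sequence is bounded in $C_b(\R,H^{7/8})$. By \eqref{eq:energy} it is equicontinuous in $L^2$, and hence in $V$ by interpolation. The Arzel\`a--Ascoli theorem applies. The equation passes to the limit because $G$ is Lipschitz and $R$ is continuous on $V\setminus0$. The inequality \eqref{eq:energy} persists by weak lower semicontinuity.
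\end{proof}

An element of $\mathcal T_\infty$ with constant $\eta$ is an eigenloop. Arguing by contradiction, we obtain the following.
\begin{itemize}
\item[$(*)$] Let $\mathcal N\subset\PP(V)$ be a neighborhood of the finite set of capped orbits in the window. There is $\varepsilon>0$ such that if $K\geq1/\varepsilon$, $v\in\mathcal T_K$ and $\eta(s-1/\varepsilon)-\eta(s+1/\varepsilon)\leq\varepsilon$, then $[v(s)]\in\mathcal N$.
\end{itemize}
In particular, for $v\in\mathcal T_\infty$ the curve $[v(s)]$ tends to a capped orbit $x$ at $-\infty$ and to a capped orbit $y$ at $+\infty$. The next lemma is the key point of the proof.

\begin{lemma}\label{zeros}
If $v\in\mathcal T_\infty$ is not constant in $s$, then $\deg x-\deg y\geq1$. If equality holds, then $[v]=[w]$ for the lift $w$ of a Floer cylinder from $x$ to $y$.
\end{lemma}

\begin{proof}
Multiply $v$ by $\exp(-\int_0^s\eta)$. It becomes a continuous solution of
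\begin{equation}\label{eq:hom}
(\partial_s+i\partial_t)v+G(v)=0,
\end{equation}
and so lies in $W^{1,4}_{\rm loc}$. Since $|G(v)|\leq C_0|v|$, we can write $G(v)=Bv$ with a bounded complex matrix function $B$. By the Carleman similarity principle \cite[Theorem 2.2]{FHS}, near each zero $v$ is an invertible complex matrix of class $W^{1,4}$ times a holomorphic map. Since $v\not\equiv0$, its zeros are isolated and have finite order. There are none for large $|s|$, because $V\subset C^0$ and eigenloops have no zeros.

Use the holomorphic coordinate $\rho=e^{2\pi(s+it)}$. Let $\rho_1,\dots,\rho_d$ be the zeros, repeated according to their orders, and put $q=\prod(1-\rho/\rho_l)$. Then $v/q$ lies in $W^{1,4}_{\rm loc}$ and has no zeros. By \eqref{eq:G} it solves \eqref{eq:hom}. Hence it is smooth, and $u=\pr(v/q)$ solves the Floer equation.

The curve $[v/q]$ tends to $[\hat x]$ at $-\infty$ and to $[e_d\hat y]$ at $+\infty$. Apply interior elliptic estimates to constant multiples of $v/q$ on strips of fixed width. They show that $u$ converges with all derivatives, so it has finite energy. Thus $u$ is a Floer cylinder from $x$ to $[e_d\hat y]$. By regularity,
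$$\deg x-\deg y-2nd=\ind D_u\geq0,$$
with equality only if $u$ is independent of $s$.

If $d\geq1$, then $\deg x-\deg y\geq2n>1$. If $d=0$, then $u$ depends on $s$, since $\mathcal A(x)>\mathcal A(y)$ by \eqref{eq:energy}. So $\deg x-\deg y\geq1$, and $[v]=[w]$ by Lemma~\ref{lift}.
\end{proof}

\subsection{Step 3}

We now pass from Floer cylinders to gradient lines.

\begin{lemma}\label{ift}
Let $u$ be a constant cylinder at $x$, or a Floer cylinder of index one from $x$ to $y$, and let $w$ be its lift. For large $K$ there is a gradient line $\gamma_K(u)$, and $\gamma_K(u)\to[w]$ uniformly in $\PP(V)$. Any sequence of gradient lines with $K\to\infty$ which converges uniformly to $[w]$ eventually agrees with $\gamma_K(u)$ up to translation.

In the first case $\gamma_K(u)$ is a nondegenerate critical point $x_K$. In the second case it runs from $x_K$ to $y_K$, and its linearized operator is onto with one-dimensional kernel.
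\end{lemma}

\begin{proof}
Put $N_K(v)=G_K(v)+((v,w)-2-\eta)v$, so that $\mathcal F_K=\partial_s+A+1+N_K$. Near $w\in X$ define
$$\Psi_K(v)=\big(v+\Gamma N_K(v),\ R(v(0))-R(w(0))\big)\in X\times\R .$$
In the constant case the second component, and $\beta$ below, are omitted.

\textit{Approximation.} The map $w$ is bounded away from zero and has bounded derivatives, so $\Pi_Kw\to w$ in $X$. For $v$ in a small ball about $w$ and large $K$, the values of $\Pi_Kv$ thus lie in a fixed compact subset of $\C^n\setminus0$. On this ball $N_K:X\to Y$ is $C^1$, and its derivative is Lipschitz uniformly in $K$. We have $N_K(w)\to N_\infty(w)$. Moreover
\begin{align*}
\Pi_KS(\Pi_Kw)\Pi_K-S(w)={}&\Pi_K\big(S(\Pi_Kw)-S(w)\big)\Pi_K\\
&+\Pi_KS(w)(\Pi_K-1)+(\Pi_K-1)S(w).
\end{align*}
This tends to zero in the operator norm from $V$ to $L^2$, uniformly in $s$. Indeed, $\|\Pi_K-1\|_{V\to L^2}\to0$, and multiplication by $S(w(s))$ is uniformly bounded on $L^2$ and on $V$. By \eqref{eq:Gamma} we get $\Psi_K(w)\to0$, and $d\Psi_K(w)\to d\Psi_\infty(w)$ in norm.

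\textit{Invertibility of $d\Psi_\infty(w)$.} We claim that for $f\in Y$ and $c\in\R$ there is a unique $\xi\in Y$ with $L\xi=f$ and $\beta(\xi)=c$. (The functional $\beta$ is bounded on $Y$ since $w(0)$ is smooth.) Put $\kappa_\sigma(s)=e^{-\varepsilon|s-\sigma|}$. The equations are equivalent to
$$(L-\kappa_\sigma'/\kappa_\sigma)(\kappa_\sigma\xi)=\kappa_\sigma f,\qquad\beta(\kappa_\sigma\xi)=\kappa_\sigma(0)c .$$
For small $\varepsilon$ this system is invertible on $W$, uniformly in $\sigma$, by Step 1. The set $\kappa_\sigma^{-1}W$ does not depend on $\sigma$. It therefore contains a unique solution $\xi$, and
$$\|\xi(\sigma)\|\leq C\|\kappa_\sigma\xi\|_W\leq C'(\|f\|_Y+|c|)\quad\text{for all }\sigma .$$
Conversely, a solution in $Y$ lies in $\kappa_0^{-1}W$, because $\kappa_0\xi$ and $(\partial_s+A+1)(\kappa_0\xi)$ are in $L^2$. This proves the claim.

Now $L=\partial_s+A+1+B$, where $B=dN_\infty(w)$ is bounded on $Y$. Given $g\in X$, the equation $d\Psi_\infty(w)(g+\xi)=(g,c)$ says that $L\xi=-Bg$ and $\beta(\xi)=c-\beta(g)$. Its unique solution in $Y$ equals $-\Gamma B(g+\xi)$, so it lies in $X$. Thus $d\Psi_\infty(w)$ is invertible.

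\textit{Existence.} By the contraction principle, for large $K$ the map $\Psi_K$ has a unique zero $v_K$ in a fixed ball about $w$, and $v_K\to w$ in $X$. It solves \eqref{eq:T} with the uniformly bounded function $\eta_K=\eta+1-(v_K,w)$. For $|k|>K$ its $k$-th Fourier coefficient is a bounded solution of $z'=(\eta_K-2\pi k)z$. This forces it to vanish when $K$ is large. So $\gamma_K(u)=[v_K]$ is a gradient line.

In the constant case, uniqueness and translation invariance show that $v_K$ is a constant $\hat x_K$. Put $x_K=[\hat x_K]$. In the other case, any limit of translates $v_K(\cdot+s_\nu)$ with $s_\nu\to-\infty$ solves the equation of the constant cylinder at $x$, and lies within $\|v_K-w\|_X$ of $\hat x$. It therefore equals $\hat x_K$. So $v_K(s)\to\hat x_K$ at $-\infty$, and likewise $v_K(s)\to\hat y_K$ at $+\infty$.

\textit{Uniqueness.} Let gradient lines $\gamma_K$ converge uniformly to $[w]$. In the index one case, translations tending to zero arrange $R(\gamma_K(0))=R(w(0))$. Choose the representative $\tilde v$ of $\gamma_K$ with $(\tilde v,w)=1$. Then $\tilde v\to w$ in $X$. It solves \eqref{eq:T} with
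$$\tilde\eta=(\tilde v,(A-\partial_s)w)+(G_K(\tilde v),w),$$
and $\tilde\eta\to\eta$ uniformly. The bounded solution $h$ of $h'+(1+\eta-\tilde\eta)h=1$ tends uniformly to $1$. Now $v=\tilde v/h$ solves \eqref{eq:T} with $\tilde\eta-h'/h=\eta+1-(v,w)$. Hence $\Psi_K(v)=0$, and $v=v_K$ for large $K$.

\textit{Transversality.} The linearization of $\mathcal F_K$ at $v_K$ is
$$L_K\xi=\partial_s\xi+A\xi+\Pi_KS(v_K)\Pi_K\xi-\eta_K\xi+(\xi,w)v_K .$$
By the estimates above, its zeroth order part converges to that of $L$ in the norm from $V$ to $L^2$, uniformly in $s$. So $L_K\to L$ as operators $W\to L^2$. The operator $L_K$ preserves the flag
\begin{equation}\label{eq:flag}
\{f(s)v_K\}\ \subset\ \{\text{maps with values in }E_K\}\ \subset\ \{\text{all maps}\}.
\end{equation}
On the first term it acts as $\partial_s+(v_K,w)$, and on the last quotient as $\partial_s+A-\eta_K$. Both are invertible for large $K$. On the middle quotient it induces the linearized gradient equation of $\gamma_K(u)$. The latter is therefore onto, and its kernel has the same dimension as $\ker L$.
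\end{proof}

By Lemmas~\ref{compact} and~\ref{ift}, for large $K$ the points $x_K$ are the only critical points in the window, and $a,b$ are regular values.

\begin{lemma}\label{bijection}
Let $\deg x-\deg y\leq1$. For large $K$, the map $u\mapsto\gamma_K(u)$ is a bijection, up to translation, from the nonconstant Floer cylinders from $x$ to $y$ onto the nonconstant gradient lines from $x_K$ to $y_K$. In particular there are no such lines if $\deg x\leq\deg y$.
\end{lemma}

\begin{proof}
Suppose that $\gamma_K(u)$ and $\gamma_K(u')$ are translates for infinitely many $K$. The translations are bounded, since $R(w(0))$ lies strictly between $\mathcal A(y)$ and $\mathcal A(x)$. So $u$ and $u'$ are translates. As there are finitely many cylinders, this gives injectivity.

For surjectivity, take nonconstant gradient lines $\gamma_K$ from $x_K$ to $y_K$ along a sequence $K\to\infty$. We pass to subsequences freely and extract a broken limit. Put $z_0=x$. If $\mathcal A(z_l)>\mathcal A(y)$, choose a level below $\mathcal A(z_l)$ and above all smaller action values. Translate $\gamma_K$ so that it crosses this level at $s=0$. Lemma~\ref{compact} gives a nonconstant limit $v^{l+1}\in\mathcal T_\infty$, which starts at the level $\mathcal A(z_l)$. Let $z_{l+1}$ be its limit at $+\infty$. The process stops after $k\geq0$ steps, when $\mathcal A(z_k)=\mathcal A(y)$.

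Before, between and after long intervals on which $\gamma_K$ approximates the $[v^l]$, the function $R$ drops arbitrarily little. By $(*)$ and connectedness, on each of these complementary intervals $\gamma_K$ stays arbitrarily close to a single capped orbit. Hence $v^l$ runs from $z_{l-1}$ to $z_l$, and $z_k=y$. If $k\leq1$, the convergence is uniform after translation.

The case $k=0$ is impossible, since $\gamma_K$ would be constant by Lemma~\ref{ift}. Lemma~\ref{zeros} gives $k\leq\deg x-\deg y\leq1$. So $k=1$, and $[v^1]=[w]$ for the lift of a cylinder $u$ of index one. By Lemma~\ref{ift}, $\gamma_K$ is eventually a translate of $\gamma_K(u)$.
\end{proof}

\subsection{Step 4}

To finish the proof of Theorem~\ref{model}(a) we compare degrees and signs. We do this by placing the operators of both theories in one convex set.

Besides the capped orbits in the window we use a reference object $o$. Let $\hat o$ be a constant unit vector, let $S_o$ be the orthogonal projection of $\C^n$ onto $(\C\hat o)^\perp$, and put $\Lambda_o=A+S_o+(\cdot,\hat o)\hat o$. On loops in $T_{\pr(\hat o)}M$ it induces $J\partial_t+1$, the asymptotic operator of a slow nondegenerate minimum. So $\deg o=0$.

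For each $x$, including $o$, let $\mathcal U_x$ consist of the operators $\Lambda=A+B$, with $B$ bounded and real linear on $L^2$, which lie in a small ball about $\Lambda_x$ for the norm from $H^1$ to $L^2$. We take the ball so small that all $\partial_s+\Lambda:W\to L^2$ are invertible. Let $\Theta(x,y)$ be the set of operators $\partial_s+A+B(s)$ such that $B$ is norm continuous on $[-\infty,\infty]$ and the limits of $A+B(s)$ lie in $\mathcal U_x$ and $\mathcal U_y$. These operators are Fredholm, since the inverses at the two ends patch to a parametrix. The set $\Theta(x,y)$ is convex. So it has a single index, and its determinant bundle has exactly two orientations.

For the constant cylinder at $x$ write $L_K=\partial_s+\Lambda_{x,K}$. For large $K$ we have $\Lambda_{x,K}\in\mathcal U_x$. We consider two kinds of elements of $\Theta(x,y)$. In both, the paths are $C^1$ and their $s$-derivatives tend to zero at the ends.

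A \textit{Floer lift} consists of a cylinder $w$ in $\C^n\setminus0$ from $\hat x$ to $\hat y$ with $\|w(s)\|=1$, and an operator $L'=\partial_s+A+S'(s,t)+(\cdot,w)w$ which has limits $\Lambda_x,\Lambda_y$ and satisfies \eqref{eq:Tw}. The last condition prescribes the matrix $S'$ on the line $\C w$. The operator $L'$ induces a Cauchy--Riemann operator along $\pr\, w$. Since $T_w$ is invertible, the two operators have the same kernel and cokernel.

A \textit{Morse lift}, for $x,y\neq o$, consists of a path $v$ in $E_K\setminus0$ from $\hat x_K$ to $\hat y_K$, and an operator $L'\in\Theta(x,y)$ with limits $\Lambda_{x,K},\Lambda_{y,K}$ which preserves the flag \eqref{eq:flag} of $v$. We require it to act on the first term as $\partial_s+h_1(s)$ with $\operatorname{Re}h_1>0$, and on the last quotient as $\partial_s+A-h_2(s)$ with $|h_2|\leq2\pi K$. These two operators are invertible. So $L'$ has the same kernel and cokernel as the operator which it induces along $[v]$ in $\PP_K$.

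The lifts of either kind form a connected space. Indeed, for a given $w$ or $v$ the operators form a nonempty convex set, and $\C^n\setminus0$ and $E_K\setminus0$ are $2$-connected. The pairs $(w,L)$ and $(v_K,L_K)$ of the preceding steps are examples.

\textit{Degrees.} A Floer lift shows that $\Theta(x,o)$ has index $\deg x$. We compute the index again using the straight path from $\Lambda_{x,K}$ to $\Lambda_o$. This operator preserves the maps with values in $E_K$, and it is invertible on the quotient for large $K$. Its index is thus the number of eigenvalues with negative real part of $\Lambda_{x,K}|_{E_K}$, minus that of $\Lambda_o|_{E_K}$, counted over $\R$. The second number is $2nK$. The first is the Morse index of $x_K$, since $\Lambda_{x,K}$ is close to $1$ on $\C\hat x_K$ and induces the Hessian of $R_K/2$ on $E_K/\C\hat x_K$. So the Morse index of $x_K$ is $\deg x+2nK$.

\textit{Signs.} By connectedness of the spaces of lifts, the coherent orientations of Floer theory and of Morse theory each determine an orientation of $\Theta(x,y)$. Linear gluing of lifts gives a lift of the glued operator. The gluing isomorphisms commute with passage to the subquotients above, because they are defined by multiplying kernel elements by cutoff functions of $s$. Hence both systems of orientations of the sets $\Theta(x,y)$ are compatible with gluing. Their ratio $\epsilon(x,y)=\pm1$ therefore satisfies $\epsilon(x,y)\epsilon(y,z)=\epsilon(x,z)$. It follows that $\epsilon(x,y)=\epsilon(x)\epsilon(y)$ for some signs $\epsilon(x)$.

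Let $u$ be a cylinder of index one from $x$ to $y$. Since $L_K\to L$ and $L$ is onto, there are generators $\xi_K\in\ker L_K$ converging to $\xi_0$ in $W$. For large $K$, the vectors $\xi_K$ and $\xi_0$ define the same orientation of $\Theta(x,y)$. The vector $\xi_0$ projects to $\partial_su$, and $\xi_K$ projects to a multiple of $\partial_s\gamma_K(u)$. This multiple is positive. Indeed, $\xi_K(0)\to\xi_0(0)$ in $H^{1/2}$, so $dR(v_K(0))\,\xi_K(0)\to\beta(\xi_0)<0$.

The signs of $u$ and $\gamma_K(u)$ therefore differ by $\epsilon(x)\epsilon(y)$. By Lemma~\ref{bijection}, $x\mapsto\epsilon(x)x_K$ is an isomorphism of complexes. This proves Theorem~\ref{model}(a).

\subsection{Step 5}

We prove Theorem~\ref{model}(b). Both $c_j(H;\F)$ and $\lambda_j(R_K;\F)$ are $1$-Lipschitz in $H$, so we may assume that $H$ is regular. Put $d=2(j+nK)$ and $\PP_K^c=\{R_K<c\}$.

At a critical point $[v]$ with value $\lambda$, the operator $A+\Pi_KS(v)-\lambda$ on $E_K$ vanishes on $\C v$ and induces the Hessian of $R_K/2$. It differs from $A-\lambda$ by at most $C_0$ in norm. We can therefore choose $a<b$ outside the spectrum so that, for all large $K$:
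\begin{itemize}
\item each critical point with value at most $a$ has index plus nullity less than $d-1$;
\item each critical point with value at least $b$ has index greater than $d+1$;
\item all capped orbits of degree $2j-1$, $2j$ or $2j+1$ have action in $(a,b)$.
\end{itemize}
Approximating $R_K$ in $C^2$ by a Morse function, we see that $H_k(\PP_K^a)=0$ for $k\geq d-1$, and that $H_k(\PP_K,\PP_K^b)=0$ for $k\leq d+1$. So for $a<c<b$ the map $H_d(\PP_K^c)\to H_d(\PP_K)$ is identified with
$$H_d(\PP_K^c,\PP_K^a)\to H_d(\PP_K^b,\PP_K^a).$$
If $c$ is outside the spectrum and $K$ is large, part (a) identifies this with $H_{2j}(CF^{<c})\to H_{2j}(CF)$, over any field. Taking $c$ slightly below and slightly above $c_j(H;\F)$ proves part (b). \qed

\subsection{Step 6}

It remains to prove Theorem~\ref{main}(a). We write down a based family of generating functions and compare it with $R_K$. From now on the field is $\F_p$, and we omit it. After reparametrizing time we may assume that $H_0=0$.

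Let $K$ be large, and put $m=2K$ and $N=2K+1$. For $\tau\in[0,1]$ and $1\leq l\leq m$ put $\sigma_l^\tau=\Phi_{\tau l/m}\Phi_{\tau(l-1)/m}^{-1}$. This map is $\C^*$-equivariant and $C^1$-close to the identity. It thus has an $S^1$-invariant conical generating function $g_l^\tau$ without fibre variables:
$$\nabla g_l^\tau\Big(\frac{z+\sigma_l^\tau z}2\Big)=i(z-\sigma_l^\tau z).$$
Since $N$ is odd, $w_l=(z_l+z_{l+1})/2$, with $l\in\Z/N$, is a linear change of coordinates on $(\C^n)^N$. The linear map $(w_l)\mapsto(i(z_{l+1}-z_l))$ multiplies the mode $w_l=e_k(l/N)\,w_0$ by $2\tan(\pi k/N)$, where $|k|\leq K$. It is therefore the gradient of a Hermitian quadratic form $Q$. Define
$$F_\tau(w)=Q(w)+\sum_{l=1}^mg_l^\tau(w_l),$$
with base variable $w_N$ and fibre variables $w_1,\dots,w_m$.

The equation $\partial F_\tau/\partial w_l=0$, for $l\leq m$, is equivalent to $z_{l+1}=\sigma_l^\tau z_l$. At a nonzero solution of these equations all of $w_1,\dots,w_m$ are nonzero. So $F_\tau$ is smooth nearby, and the equations are transverse. At such a point $z_N=\Phi_\tau z_1$, $w_N=(z_1+z_N)/2$ and $\partial F_\tau/\partial w_N=i(z_1-z_N)$. Thus $F_\tau$ is a conical generating function of $\Phi_\tau$. The kernel of $F_0=Q$ consists of the constant sequences. So $F_0$ is a nondegenerate form in the variables $w_l-w_N$, and the family is based.

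Identify $v\in E_K$ with the sequence $w_l=v(l/N)$. Then $\|v\|^2=\frac1N\sum|w_l|^2$ and $2Q=\langle A'_Kv,v\rangle$, where $A_K'$ acts on $e_k\C^n$ by $2N\tan(\pi k/N)$. Let $\varphi_K=2F_1/\|v\|^2$, a function on $\PP_K$.

\begin{lemma}\label{count}
$\mu_p(\tilde f^H)=n(K+1)-\#\{j:\ \lambda_j(\varphi_K)\leq0\}$.
\end{lemma}

\begin{proof}
The lens space of $E_K$ is a circle bundle over $\PP_K$. A generator of its first cohomology over $\F_p$ restricts nontrivially to the fibres. By the Leray--Hirsch theorem, $\ind F_1$ is twice the rank of the restriction map from $\PP_K$ to $\{\varphi_K\leq0\}$. By continuity of \v Cech cohomology, the generator of $H^{2(j+nK)}(\PP_K)$ survives on this set exactly when it survives on $\{\varphi_K<\varepsilon\}$ for all $\varepsilon>0$. This means that $\lambda_j(\varphi_K)\leq0$. In the same way $\ind F_0=2n(K+1)$. Now apply \eqref{eq:mu}.
\end{proof}

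\begin{lemma}\label{discrete}
For every $j$ we have $\lambda_j(\varphi_K)\to c_j(H)$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Let $w=(z+\sigma_l^1z)/2$. The equation $\dot z=iG(z)$ gives $\nabla g_l^1(w)=\frac1NG_{l/N}(w)+O(N^{-2}|w|)$. By Euler's formula, $g_l^1(w)=\frac1N\widehat H_{l/N}(w)+O(N^{-2}|w|^2)$. Since $H_1=0$, the function $\varphi_K$ is uniformly within $O(1/N)$ of
$$R_K'(v)=\frac1{\|v\|^2}\Big(\langle A_K'v,v\rangle+\frac2N\sum_{l=1}^N\widehat H_{l/N}(v(l/N))\Big).$$
By Theorem~\ref{model}(b), it suffices to show that $\lambda_j(R_K')-\lambda_j(R_K)\to0$. We prove this for every Hamiltonian. Both terms are $1$-Lipschitz in $H$, so we may assume that $H$ is nondegenerate. Its action spectrum is then discrete and closed.

For $\theta\in[0,1]$ put $\lambda(K,\theta)=\lambda_j((1-\theta)R_K+\theta R_K')$. Comparison with the case $H=0$ shows that these numbers are bounded. They are critical values, so there is $v\in E_K$ with $\|v\|=1$ and
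$$\big((1-\theta)A+\theta A_K'\big)v+(1-\theta)\Pi_KG(v)+\theta I_KG(v)=\lambda(K,\theta)\,v .$$
Here $I_K$ is interpolation by elements of $E_K$ at the points $l/N$. Both $\Pi_KG(v)$ and $I_KG(v)$ have norm at most $C_0$. The operator in parentheses acts on $e_k\C^n$ by a number of modulus at least $2\pi|k|$. Hence $v$ is bounded in $H^1$, independently of $K$ and $\theta$.

Along any sequence with $K\to\infty$ we may therefore pass to a subsequence for which $v$ converges uniformly and $\lambda(K,\theta)$ converges. The Fourier coefficients of $I_KG(v)$ are Riemann sums for those of $G(v)$. Passing to the limit in each coefficient, we obtain an eigenloop. Thus the distance from $\lambda(K,\theta)$ to the action spectrum tends to zero, uniformly in $\theta$. Since $\lambda(K,\theta)$ is continuous in $\theta$, for large $K$ it stays close to a single point of the spectrum. So $\lambda(K,1)-\lambda(K,0)\to0$.
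\end{proof}

Let $j_0=\min\{j:c_j(H)>0\}$, and suppose first that $c_{j_0-1}(H)<0$. By Lemma~\ref{discrete}, for large $K$ we have $\lambda_j(\varphi_K)\leq0$ exactly when $-nK\leq j<j_0$. Lemma~\ref{count} then gives $\mu_p(\tilde f^H)=n-j_0$.

In general, choose a function $\chi\geq0$ on $S^1$ with $\chi(0)=0$ and $\int\chi=1$, and put $H^\varepsilon=H-\varepsilon\chi$. Then $c_j(H^\varepsilon)=c_j(H)-\varepsilon$. The preceding case gives $\mu_p(\tilde f^{H^\varepsilon})=n-j_0$ for all small $\varepsilon>0$.

Now fix one large $K$. Replacing $H$ by $H^\varepsilon$ multiplies $\sigma_l^1$ by $e^{-i\varepsilon\chi_l}$, where $\chi_l\geq0$ is the integral of $\chi$ over the $l$-th time step. The Hamilton--Jacobi equation gives $\partial_\varepsilon g_l^1(w)=-\frac12\chi_l|z|^2\leq0$, where $w=(z+\sigma^1_lz)/2$. So the finitely many numbers $\lambda_j(\varphi_K)$ are continuous and nonincreasing in $\varepsilon$. The count in Lemma~\ref{count} is therefore the same for $H$ and for $H^\varepsilon$ when $\varepsilon>0$ is small. Hence $\mu_p(\tilde f^H)=n-j_0$, which proves Theorem~\ref{main}(a). \qed

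\begin{thebibliography}{GKPS}

\bibitem[AM]{AM} A. Abbondandolo and P. Majer, \textit{Lectures on the Morse complex for infinite-dimensional manifolds}, in: Morse theoretic methods in nonlinear analysis and in symplectic topology, Springer, 2006, 1--74.

\bibitem[Al]{Al} S. Allais, \textit{On periodic points of Hamiltonian diffeomorphisms of $\C P^d$ via generating functions}, arXiv:2004.02165.

\bibitem[AAS]{AAS} S. Allais, P.-A. Arlove and S. Sandon, \textit{Spectral selectors on lens spaces and applications to the geometry of the group of contactomorphisms}, arXiv:2402.13689.

\bibitem[BS]{BS} G. Ben Simon, \textit{The nonlinear Maslov index and the Calabi homomorphism}, Commun. Contemp. Math. 9 (2007), 769--780; arXiv:math/0604190.

\bibitem[BZ]{BZ} M. S. Borman and F. Zapolsky, \textit{Quasimorphisms on contactomorphism groups and contact rigidity}, Geom. Topol. 19 (2015), 365--411.

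\bibitem[CKZ]{CKZ} D. Cant, E. Kilgore and J. Zhang, \textit{Equivariant Floer cohomology for contactomorphisms of quotient spaces}, arXiv:2602.21152.

\bibitem[E]{E} M. Entov, \textit{Quasi-morphisms and quasi-states in symplectic topology}, arXiv:1404.6408.

\bibitem[EP1]{EP1} M. Entov and L. Polterovich, \textit{Calabi quasimorphism and quantum homology}, Int. Math. Res. Not. 2003, no. 30, 1635--1676.

\bibitem[EP2]{EP2} M. Entov and L. Polterovich, \textit{Rigid subsets of symplectic manifolds}, Compos. Math. 145 (2009), 773--826.

\bibitem[Fl]{Fl} A. Floer, \textit{Symplectic fixed points and holomorphic spheres}, Comm. Math. Phys. 120 (1989), 575--611.

\bibitem[FH]{FH} A. Floer and H. Hofer, \textit{Coherent orientations for periodic orbit problems in symplectic geometry}, Math. Z. 212 (1993), 13--38.

\bibitem[FHS]{FHS} A. Floer, H. Hofer and D. Salamon, \textit{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995), 251--292.

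\bibitem[Fo]{Fo} B. Fortune, \textit{A symplectic fixed point theorem for $\C P^n$}, Invent. Math. 81 (1985), 29--46.

\bibitem[Fr]{Fr} U. Frauenfelder, \textit{Finite dimensional approximations for the symplectic vortex equations}, arXiv:math/0408102.

\bibitem[G1]{G1} A. Givental, \textit{Nonlinear generalization of the Maslov index}, in: Theory of singularities and its applications, Adv. Soviet Math. 1, Amer. Math. Soc., 1990, 71--103.

\bibitem[G2]{G2} A. Givental, \textit{Homological geometry I. Projective hypersurfaces}, Selecta Math. (N.S.) 1 (1995), 325--345.

\bibitem[GKPS]{GKPS} G. Granja, Y. Karshon, M. Pabiniak and S. Sandon, \textit{Givental's non-linear Maslov index on lens spaces}, Int. Math. Res. Not. 2021, no. 23, 18225--18299.

\bibitem[He]{He} M. Hecht, \textit{Isomorphic chain complexes of Hamiltonian dynamics on tori}, arXiv:1312.3473.

\bibitem[KS]{KS} Y. Kawamoto and E. Shelukhin, \textit{Spectral invariants over the integers}, arXiv:2310.19033.

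\bibitem[LZ]{LZ} R. Leclercq and F. Zapolsky, \textit{Spectral invariants for monotone Lagrangians}, arXiv:1505.07430.

\bibitem[MO]{MO} D. Milinkovi\'c and Y.-G. Oh, \textit{Floer homology as the stable Morse homology}, J. Korean Math. Soc. 34 (1997), 1065--1087.

\bibitem[Oh]{Oh} Y.-G. Oh, \textit{Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds}, in: The breadth of symplectic and Poisson geometry, Birkh\"auser, 2005, 525--570.

\bibitem[Sch]{Sch} M. Schwarz, \textit{Morse homology}, Progr. Math. 111, Birkh\"auser, 1993.

\bibitem[T]{T} D. Th\'eret, \textit{Rotation numbers of Hamiltonian isotopies in complex projective spaces}, Duke Math. J. 94 (1998), 13--27.

\bibitem[Vl]{Vl} Y. Vlassopoulos, \textit{Quantum cohomology and Morse theory on the loop space of toric varieties}, arXiv:math/0203083.

\end{thebibliography}

\end{document}
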